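\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}_{\alpha,\beta}}
\newcommand{\F}{\mathcal{F}_r}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{Positive Energy for Einstein Metrics in Fourth Order Gravity:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the positive energy theorem of Avalos, Lira and Marque for Einstein solutions of fourth order gravity. Their computation with the reduced Einstein equations is replaced by a pointwise comparison with de Sitter space-time, which treats all asymptotic observers at once. We also show that a sign condition on the mass, implicit in their proof, is necessary, and we determine how the energy depends on the observers.
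\end{abstract}

\tableofcontents

\section{Introduction}

The positive mass theorem of Schoen--Yau \cite{SY} and Witten \cite{Witten} is one of the main links between general relativity and Riemannian geometry. It is natural to look for counterparts in the gravitational theories with action
\begin{align*}
S(\bar g)=\int_V\left(\alpha R_{\bar g}^2+\beta\langle \Ric_{\bar g},\Ric_{\bar g}\rangle\right)dV_{\bar g},\qquad \alpha,\beta\in\R,
\end{align*}
whose field equations have order four. Deser and Tekin \cite{DT} constructed conserved charges for these theories around backgrounds of constant curvature, following the method of Abbott and Deser \cite{AD}. Avalos, Lira and Marque \cite{ALM} extended the construction and arrived at an energy $\E$, given by an explicit surface integral at space-like infinity. Its stationary case is tied to $Q$-curvature and is studied in \cite{ALL,ALMq}.

In dimension four, every Einstein metric is a critical point of $S$. The main result of \cite{ALM}, Theorem 2 there (restated as Theorem 5.1), concerns Einstein metrics with cosmological constant $\Lambda>0$ whose initial data are asymptotically Euclidean and asymptotically umbilical. Such data are called $\Lambda$AE, see Section \ref{SecPrelim}. Within general relativity they were studied by Luo, Xie and Zhang \cite{LXZ}, and a quasi-local energy for the same background appears in \cite{ALP}. Our purpose is to give a simpler proof of this result, which we state as follows.

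\begin{theorem}\label{Main1}
Let $(V^4,\bar g)$ be an Einstein space-time generated by $\Lambda$AE initial data $(M^3,g,K)$ of order $\tau>0$, with $R_g\in L^1(M,dV_g)$. Assume that either
\begin{enumerate}
\item[(a)] $g$ is asymptotically Schwarzschild and $\alpha,\beta$ are arbitrary, or
\item[(b)] $2\alpha+\beta=0$ and $\tau>\frac12$.
\end{enumerate}
Then the energy measured by the canonical observers exists and, if $m$ is the ADM mass of $g$,
\begin{align}\label{MainId}
\E(\bar g)=\frac{160\pi}{3}\,\Lambda\,(3\alpha+2\beta)\,m .
\end{align}
Moreover:
\begin{enumerate}
\item In case (a), $\E(\bar g)\geq0$ if $\beta\geq-\frac32\alpha$ and $m\geq 0$; the last condition is automatic when $R_g\geq0$. If $R_g\geq0$ and $\beta>-\frac32\alpha$, then $\E(\bar g)=0$ if and only if $(M,g)\cong(\R^3,\delta)$.
\item In case (b), if $R_g\geq0$ and $\alpha<0$, then $\E(\bar g)\geq0$, with equality if and only if $(M,g)\cong(\R^3,\delta)$.
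\end{enumerate}
\end{theorem}

The condition $m\geq0$ is not written in the first assertion of \cite[Theorem 2]{ALM}, but the proof given there uses it. It has to be understood as part of that statement: without it the assertion is false, as an example of Liang and Zhang \cite{LZ} shows (Section \ref{SecNeg}). The assumption $\alpha<0$, made there in case (a), is not needed.

Identity (\ref{MainId}) is due to \cite{ALM}, and as far as we know theirs is the only earlier proof. The work lies in finding the second time derivative $\ddot g$ of the metric near infinity. For this, they solve the gauge conditions for the time derivatives of the lapse and shift, write out the reduced Ricci tensor, and expand its quadratic terms one by one. General observers require several more pages of connection coefficients in a moving frame \cite[Lemma 5.1 and Theorem 5.2]{ALM}.

We compute no Christoffel symbol. The Einstein equations make $\ddot g$ a smooth function of the data and of their spatial derivatives, and we never need to know this function. The spatial derivatives and the deviation from umbilicity decay so fast that they may be set to zero. What remains is the value of the function on constant umbilical data, and such data are realised by de Sitter space-time. The whole calculation thus becomes
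\begin{align*}
\frac{d^2}{dt^2}\Big|_{t=0}(1-3Ht)^{-2/3}=10H^2,\qquad 3H^2=\Lambda .
\end{align*}
Discarding spatial gradients in this way is the ``separate universe'' idea of cosmology \cite{SB,WMLL}. Here it is needed only on the initial slice, where Taylor's formula justifies it.

We use no result of \cite{ALM}. The passage from (\ref{MainId}) to items 1 and 2 relies, exactly as it does there, on the classical positive mass theorem. Some such input is unavoidable: if $g$ is asymptotically Euclidean and scalar-flat, then $(M,g,-Hg)$ is $\Lambda$AE, so item 2 contains the positive mass theorem for $g$.

The comparison costs nothing more for general observers, and gives the following complement.

\begin{theorem}\label{Main2}
Under the hypotheses of Theorem \ref{Main1}, let $\mathcal O=(N,X)$ be observers of order $\rho>\frac12$. Their energy is
\begin{align}\label{ObsId}
\E^{\mathcal O}(\bar g)=\lim_{r\to\infty}\frac{160\pi}{3}\,\Lambda\,(3\alpha+2\beta)\left(m-\frac1{8\pi}\int_{S_r}\partial_rN^2\,d\omega_r\right),
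\end{align}
where either side exists if the other does. In particular it does not depend on the shift $X$. If $\int_{S_r}\partial_rN^2d\omega_r\to0$, for instance if $N=1$ or $\rho>1$, it is given by (\ref{MainId}), and hence takes the same value in all asymptotic charts in which these hypotheses hold.
\end{theorem}

This corrects \cite[Theorem 3]{ALM}, where independence of the observers is asserted for all $\rho>\frac12$. See Remark \ref{RemLapse}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Initial data and observers}

We follow the setting of \cite{ALM}. All fields are smooth. The manifold $M^3$ is connected, has no boundary, and outside a compact set is identified with the exterior of a ball in $\R^3$ by a chart $(x^i)$. We put $r=|x|$ and $\nu=x/r$, and $S_r$ is the coordinate sphere, with Euclidean area element $d\omega_r$. Latin indices are spatial, repeated indices are summed, and $\partial$ without an index stands for \emph{spatial} derivatives. The notation $u=O_j(r^{-a})$ means that $\partial^lu=O(r^{-a-l})$ for $0\leq l\leq j$.

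In coordinates $(x^0=t,x^i)$ with $M=\{t=0\}$, the space-time metric and the extrinsic curvature are
\begin{align}\label{Split}
\bar g=-N^2dt^2+g_{ij}(dx^i+X^idt)(dx^j+X^jdt),\qquad K=-\frac1{2N}\left(\dot g-\pounds_Xg\right),
\end{align}
where $N>0$ is the lapse, $X$ is the shift, $X_i=g_{ij}X^j$, and a dot denotes $\partial_t$ at $t=0$.

\begin{defn}
Let $\Lambda>0$. Initial data $(M,g,K)$ which generate a solution of $\Ric_{\bar g}=\Lambda\bar g$ are $\Lambda$AE of order $\tau>0$ if, for one of the two roots $H$ of $3H^2=\Lambda$,
\begin{align*}
g_{ij}-\delta_{ij}=O_4(r^{-\tau}),\qquad k_{ij}\doteq K_{ij}+Hg_{ij}=O_4(r^{-\tau-1}).
\end{align*}
The metric $g$ is asymptotically Schwarzschild if $g_{ij}=(1+\frac m{2r})^4\delta_{ij}+O_4(r^{-1-\varepsilon})$ for some $m\in\R$ and $\varepsilon>0$.\footnote{We use one chart for both conditions. This is no restriction: the decay of $k$ can be expressed through $|\nabla^lk|_g$ and the distance to a fixed point, so the data are $\Lambda$AE of order $\min\{\tau,1\}$ in any asymptotically Schwarzschild chart.}
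\end{defn}

\begin{defn}
A family of observers is a choice of $(N,X)$ at $t=0$. It has order $\rho>0$ if $N-1$ and $X^i$ are $O_4(r^{-\rho})$. The canonical observers are $N=1$, $X=0$.
\end{defn}

Given the observers, the energy is evaluated in wave gauge, as in \cite[Section 5]{ALM}. Near infinity this means that $\Box_{\bar g}x^\mu=0$ at $t=0$, that is,
\begin{align}\label{Gauge}
\partial_\lambda\left(\sqrt{|\det\bar g|}\;\bar g^{\lambda\mu}\right)=0\quad\text{at }t=0,\qquad \mu=0,\dots,3.
\end{align}
This condition only prescribes the second normal derivatives of the coordinate functions along $M$, so it can be met for any $(N,X)$.

\subsection{The fourth order energy and the ADM mass}

For a symmetric tensor $h$ on the end, set
\begin{align*}
\F(h)\doteq\int_{S_r}\Big(\beta\,(\partial_ih_{ij}-\partial_jh_{ii})-2(2\alpha+\beta)\,\partial_jh_{ii}\Big)\nu^j\,d\omega_r .
\end{align*}
Clearly $\F(h)\to0$ if $\partial h=o(r^{-2})$, and for a function $u$,
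\begin{align}\label{Trace}
\F(u\,\delta)=-4(3\alpha+2\beta)\int_{S_r}\partial_ru\,d\omega_r .
\end{align}
The energy evaluated in \cite[Section 5]{ALM} is that of \cite[Definition 3.3]{ALM}. With its terms regrouped, it reads as follows.

\begin{defn}
The fourth order energy is $\E(\bar g)\doteq\lim_{r\to\infty}\E(r)$, when the limit exists, where
\begin{align*}
\E(r)&\doteq\frac12\F(\ddot g)+\int_{S_r}\mathcal B_j\nu^j\,d\omega_r,\\
\mathcal B_j&\doteq\Big(2\alpha+\frac32\beta\Big)(\partial_{jii}g_{aa}-\partial_{jai}g_{ai})+\frac\beta2(\partial_{ij}\dot X_i-\partial_{ii}\dot X_j)+(2\alpha+\beta)(\partial_{jii}N^2+2\partial_{ji}\dot X_i).
\end{align*}
\end{defn}

About $\mathcal B$ we only need to know that it is linear, with constant coefficients, in $\partial^3g$, $\partial^3N^2$ and $\partial^2\dot X$. The one external result we use is the following.

\begin{thm}[\cite{Bartnik,SY,Witten}; see also {\cite[Theorem 1.1]{BKKS}}]\label{PMT}
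Let $(M^3,g)$ be complete, with $g_{ij}-\delta_{ij}=O_2(r^{-\tau})$ for some $\tau>\frac12$ and $R_g\in L^1(M,dV_g)$. Then the ADM mass
\begin{align*}
m=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}(\partial_ig_{ij}-\partial_jg_{ii})\nu^j\,d\omega_r
\end{align*}
exists and is the same in all such charts. If $R_g\geq0$, then $m\geq0$, with equality if and only if $(M,g)\cong(\R^3,\delta)$.
\end{thm}

An asymptotically Schwarzschild metric has this decay with $\tau=1$, and its parameter $m$ is its ADM mass.

\section{Comparison with de Sitter space-time}

We collect the data at $t=0$ into two arrays,
\begin{align*}
z\doteq(g_{ij},N,X^i),\qquad w\doteq(\partial z,\partial^2z,k,\partial k).
\end{align*}
The first half of the next lemma is the classical fact that a space-like slice is non-characteristic for the Einstein equations in wave gauge \cite{CB}. The second half is the comparison.

\begin{lemma}\label{Freeze}
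Fix $H\neq0$. There are smooth maps $F$ and $G$, defined whenever $(g_{ij})$ is positive definite and $N>0$, such that every local solution of $\Ric_{\bar g}=3H^2\bar g$ which satisfies (\ref{Split}) and (\ref{Gauge}) obeys
\begin{align*}
\dot X_i=F_i(z,\partial z,k),\qquad \ddot g_{ij}=G_{ij}(z,w).
\end{align*}
Moreover, $G(z,0)=10H^2N^2g$.
\end{lemma}

\begin{proof}
By (\ref{Split}), $\dot g$ is a smooth function of $(z,\partial z,k)$. By (\ref{Gauge}), so are the time derivatives of the four quantities
\begin{align*}
\sqrt{|\det\bar g|}\;\bar g^{0\mu}=N^{-1}\sqrt{\det g}\;(-1,X^1,X^2,X^3).
\end{align*}
Together with $g$, these determine $N$ and $X$ smoothly. Hence $\dot z$ is a smooth function of $(z,\partial z,k)$, which gives $F$. Differentiating along the slice, $\partial\dot z$ is a smooth function of $(z,w)$. Now the second order part of $\Ric_{\bar g}(\partial_i,\partial_j)$ is
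\begin{align*}
\tfrac12\bar g^{\lambda\mu}\left(\partial_\lambda\partial_i\bar g_{\mu j}+\partial_\lambda\partial_j\bar g_{\mu i}-\partial_i\partial_j\bar g_{\lambda\mu}-\partial_\lambda\partial_\mu\bar g_{ij}\right),
\end{align*}
and its only term with two time derivatives is $\frac12N^{-2}\ddot g_{ij}$. Solving the $ij$ Einstein equation for this term gives $G$.

The map $G$ is the same for all solutions, so we may find $G(z,0)$ from any solution with $w=0$. Fix \emph{constants} $z=(g_{ij},N,X^i)$ and take the de Sitter metric
\begin{align*}
-ds^2+e^{2Hs}g_{ij}\,dy^idy^j ,
\end{align*}
which is Einstein with constant $3H^2$. Its volume density is a constant multiple of $e^{3Hs}$, so the functions $e^{-3Hs}$ and $y^i$ solve the wave equation. Therefore
\begin{align*}
t=\frac{1-e^{-3Hs}}{3HN},\qquad x^i=y^i-tX^i
\end{align*}
are wave coordinates. At $t=0$ we have $ds=Ndt$, $dy^i=dx^i+X^idt$ and $K=-Hg$. Thus the data are the given constants $z$, and $w=0$. The slices of constant $t$ carry the metric $e^{2Hs}g=(1-3HNt)^{-2/3}g$, whose second derivative at $t=0$ is $10H^2N^2g$.
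\end{proof}

\begin{prop}\label{Reduction}
For $\Lambda$AE data of order $\tau>0$ and observers of order $\rho>0$, put $\sigma=\min\{\tau,\rho\}$. Then, for all $\alpha$ and $\beta$,
\begin{align}\label{Key}
\E(r)=\frac53\Lambda\,\F(N^2g)+O(r^{-\sigma}).
\end{align}
\end{prop}

\begin{proof}
By hypothesis, $z=(\delta,1,0)+O_4(r^{-\sigma})$ and $w=O_2(r^{-1-\sigma})$. Near infinity, the points $(z,\theta w)$ with $0\leq\theta\leq1$ therefore stay in a compact subset of the domain of $G$. By Lemma \ref{Freeze} and the chain rule,
\begin{align*}
\ddot g-\frac{10}3\Lambda N^2g=G(z,w)-G(z,0)=\left(\int_0^1D_wG(z,\theta w)\,d\theta\right)w=O_1(r^{-1-\sigma}).
\end{align*}
The arguments of $F$ have first derivatives $O(r^{-1-\sigma})$ and second derivatives $O(r^{-2-\sigma})$. The chain rule thus also gives $\partial^2\dot X=O(r^{-2-\sigma})$, whence $\mathcal B=O(r^{-2-\sigma})$. Since $S_r$ has area $4\pi r^2$, both errors contribute $O(r^{-\sigma})$ to $\E(r)$.
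\end{proof}

\section{Positive energy theorem for Einstein metrics}

\subsection{Canonical observers: proof of Theorem \ref{Main1}}

\begin{proof}
Here $N=1$. By (\ref{Key}), identity (\ref{MainId}) amounts to
\begin{align}\label{Flux}
\lim_{r\to\infty}\F(g)=32\pi(3\alpha+2\beta)\,m .
\end{align}
In case (a), this is (\ref{Trace}) for $u=(1+\frac m{2r})^4$, because $\partial(g-u\delta)=o(r^{-2})$ and $\int_{S_r}\partial_ru\,d\omega_r\to-8\pi m$. In case (b), $\F(g)$ is $\beta$ times the ADM integral. It tends to $16\pi\beta m$, and $\beta=2(3\alpha+2\beta)$.

Items 1 and 2 now follow from (\ref{MainId}) and Theorem \ref{PMT}. Indeed, $\beta\geq-\frac32\alpha$ means that $3\alpha+2\beta\geq0$, and likewise for strict inequalities, while $3\alpha+2\beta=-\alpha$ in case (b).
\end{proof}

\subsection{General observers: proof of Theorem \ref{Main2}}

\begin{proof}
Write $N^2g=g+(N^2-1)\delta+(N^2-1)(g-\delta)$. In both cases (a) and (b), the two factors of the last term decay with orders greater than $\frac12$, so its gradient is $o(r^{-2})$. Inserting this in (\ref{Key}), and using (\ref{Flux}) for the first term and (\ref{Trace}) for the second, we obtain (\ref{ObsId}). The remaining claims follow because $\int_{S_r}\partial_rN^2d\omega_r=O(r^{1-\rho})$ and $m$ is independent of the chart.
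\end{proof}

\begin{remark}\label{RemLapse}
The observers with $X=0$ and $N=1+b/r$ near infinity have order $1$, and by (\ref{ObsId}) they measure the energy $\frac{160\pi}3\Lambda(3\alpha+2\beta)(m+b)$. So \cite[Theorem 3]{ALM} fails for $\frac12<\rho\leq1$ when $3\alpha+2\beta\neq0$, even on a flat slice of de Sitter space-time. The discrepancy arises in the proof of \cite[Theorem 5.2]{ALM}, where the coefficient $N^{-2}$ of $\ddot g_{ij}$ is replaced by $1$.
\end{remark}

\subsection{The sign condition on the mass}\label{SecNeg}

We check that the example of Liang and Zhang \cite{LZ} satisfies all the hypotheses of case (a) and has $m<0$. In the de Sitter metric $-ds^2+e^{2Hs}\delta$, take the graph $s=f(x)=\mu(1+r^2)^{-1/2}$, which is space-like for small $|\mu|$. Its induced metric is
\begin{align*}
g=e^{2Hf}\delta-df\otimes df=\Big(1+\frac{H\mu}{2r}\Big)^4\delta+O_4(r^{-2}).
\end{align*}
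Thus $g$ is complete and asymptotically Schwarzschild, with $m=H\mu$. Since the Schwarzschild metric is scalar-flat, $R_g=O(r^{-4})$ is integrable. The tensor $k$ is a smooth function of $(f,\partial f,\partial^2f)$ which vanishes when $\partial f$ and $\partial^2f$ do, so $k=O_4(r^{-2})$. The data are therefore $\Lambda$AE of order $1$. If $H\mu<0$, then (\ref{MainId}) gives $\E(\bar g)<0$ for all $\beta>-\frac32\alpha$.

\section{Appendix: a check of the leading term}

The following is not used above, but it confirms independently both the constant $10H^2$ and the factor $N^2$. Suppose that $X=0$ at $t=0$. The gauge condition and the standard $3+1$ evolution equation \cite{CB} read
\begin{align*}
\dot N=-N^2\,\mathrm{tr}_gK,\qquad \dot K=-\nabla^2N+N\left(\Ric_g+(\mathrm{tr}_gK)K-2K\cdot K-\Lambda g\right),
\end{align*}
where $(K\cdot K)_{ij}=g^{ab}K_{ia}K_{bj}$. Differentiating $\partial_tg=-2NK+\pounds_Xg$ in time, we find
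\begin{align*}
\ddot g=N^2\left(2\Lambda g+4K\cdot K-2\Ric_g\right)+2N\nabla^2N+\pounds_{\dot X}g .
\end{align*}
For constant data with $K=-Hg$, the right-hand side is $(6H^2+4H^2)N^2g$, in agreement with Lemma \ref{Freeze}.

\end{document}
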